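# Every closed manifold has a real analytic metric with real analytic isoperimetric profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grimaldi and Pansu asked whether every manifold has a smooth, or real analytic, metric whose isoperimetric profile is smooth, or real analytic. We prove that every closed manifold has a real analytic metric with real analytic profile. In dimension at least three we also prescribe the profile of a smooth metric. In particular, every closed manifold of dimension at least three carries a metric with exactly the isoperimetric profile of the round sphere.

## 1. Introduction

Let $(M^n,g)$ be closed and connected, of volume $V$. Write $|E|$ for the volume of a set and $P(E)$ for its perimeter. The *isoperimetric profile* is
$$I_g(v)=\min\{P(E):|E|=v\},\qquad 0<v<V,$$
and the minimizers are the *isoperimetric regions*. The profile typically has a corner wherever one family of minimizers takes over from another.

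Grimaldi and Pansu [GP, Question 1] asked: *does every manifold admit a smooth (resp. real analytic) metric with smooth (resp. real analytic) isoperimetric profile?* The following was known.

- Every noncompact manifold has analytic metrics with identically zero profile. Many noncompact surfaces have smooth metrics with smooth, attained profile [GP].
- Closed analytic manifolds of dimension less than 8 have semianalytic profile [GNP1].
- Grimaldi, Nardulli and Pansu [GNP2] found an obstruction. Suppose a closed analytic Riemannian manifold has smooth isoperimetric regions and smooth profile, and its scalar curvature has a unique maximum point, which is nondegenerate. Then it is homeomorphic to a sphere. They asked whether the hypothesis on scalar curvature can be removed, and left the question open for closed manifolds even in the smooth category.
- Marshall-Stevens and Niu [MN] prescribe a single minimizer: any closed connected separating hypersurface bounds an isoperimetric region for some metric.

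Let $\mathsf V(r)$ and $\mathsf A(r)$ be the volume and boundary area of a ball of radius $r$ in the unit sphere $S^n$.

**Theorem A.** *Let $M$ be a closed connected manifold of dimension $n\ge2$. For every sufficiently small $\varepsilon>0$ there is a real analytic metric $g$ on $M$, of volume $\mathsf V(\pi)$, with the real analytic profile*
$$I_g(\mathsf V(r))=\mathsf A(r)\,(1-\varepsilon\sin^2r),\qquad 0<r<\pi .$$
*Its isoperimetric regions are smooth balls and their complements. Its scalar curvature has exactly two maximum points, both nondegenerate.*

This answers the question of [GP] in both categories. It also shows that the sphere theorem of [GNP2] is sharp: one maximum forces a sphere, while two allow every manifold.

Let $c_nv^{1-1/n}$ be the Euclidean profile.

**Theorem B.** *Let $M$ be closed and connected, with $n\ge3$. Let $J:(0,V)\to(0,\infty)$ be smooth and nondecreasing on $(0,V/2]$, with $J(V-v)=J(v)$. Assume that $J(v)=c_nv^{1-1/n}\varphi(v^{2/n})$ near $0$, where $\varphi$ is smooth and $\varphi(0)=1$. Then $J$ is the profile of a smooth metric on $M$.*

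**Corollary.** *Every closed connected manifold of dimension $n\ge3$ has a smooth metric with the same isoperimetric profile as the round $S^n$.*

The behaviour required at $0$ is that of a generic metric; see (F4) below. Some global condition on $J$ is necessary. For example, let $V=1$ and $J(0.2),J(0.45)\le\epsilon$, with $J>2\epsilon$ outside the $0.01$-neighbourhood of $\{0,0.2,0.45,0.55,0.8,1\}$. The intersection, union and difference of two minimizers show that $J$ is not a profile. We do not treat Theorem B for surfaces, nor the conformal version of the question [GP, Question 2].

**Method.** Section 3 hides arbitrary topology from the isoperimetric problem without losing the sharp inequality at any scale. Anisotropic stretching was used for non-sharp bounds in [CD, NP]. Section 4 proves Theorem B with a calibrated "pipe", in the spirit of [GP].

For Theorem A we build a family of minimizers that is born at one point, grows past half the volume, and shrinks to a second point. Its two branches must have exactly equal areas at equal volumes. We solve this matching problem by Newton's method in the analytic category. Ambrozio, Marques and Neves [AMN] solved a related smooth problem for minimal hypersurfaces. Our linear step is modelled on the peak-function kernels of several complex variables [KS].

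## 2. Preliminaries

Sets have finite perimeter and are taken modulo null sets. The boundary $\partial E$ is the support of the perimeter measure. Let $\omega_n$ be the volume of the Euclidean unit ball, and put
$$J_\kappa(v)=c_nv^{1-1/n}\Big(1-\frac{\kappa}{2n(n+2)}(v/\omega_n)^{2/n}\Big).$$
A small geodesic ball about $p$ of volume $v$ has perimeter $J_{\mathrm{Scal}(p)}(v)(1+O(v^{4/n}))$. We use four known facts.

**(F1)** (Druet [D].) If $\mathrm{Scal}(p)<\kappa$, then subsets of a small ball about $p$ satisfy the isoperimetric inequality of the space form of scalar curvature $\kappa$.

**(F2)** Let $\bar\Omega$ be a compact connected manifold with boundary, with $n\ge3$. A metric with $\mathrm{Scal}<\kappa$ near $\partial\Omega$ extends from a smaller collar to a metric on $\bar\Omega$ with $\mathrm{Scal}<\kappa$ and any prescribed volume.

Indeed, first extend arbitrarily with the right volume. Lohkamp's theorem [L, Theorem 1] lowers the scalar curvature below $\kappa$ by a $C^0$-small change supported away from the boundary. A $C^\infty$-small change in the collar restores the volume.

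**(F3)** ([MJ, N1, N2].) Let $g_j\to g$ smoothly on a closed manifold, and let $E_j$ be isoperimetric for $g_j$. If $|E_j|\to v\in(0,V)$, a subsequence converges to an isoperimetric region of $g$, and the convergence is smooth if the limit is smooth. If $|E_j|\to0$, the regions rescaled to unit volume converge smoothly to a round ball. In that case they accumulate only at maxima of $\mathrm{Scal}_g$, by Lemma 2 below.

**(F4)** (Ye [Y], Nardulli [N1].) Suppose $\mathrm{Scal}_g$ has a unique maximum point $o$, which is nondegenerate. For small $v=\omega_nr^n$ the following hold.

- The isoperimetric region is unique. It is the only nearly round domain of volume $v$ near $o$ with constant mean curvature boundary.
- These boundaries foliate a punctured neighbourhood of $o$. In normal coordinates they are parametrized by $y\mapsto ry+r^2Y(r,y)$, $y\in S^{n-1}$, with $Y$ smooth.
- $I_g(v)/v^{1-1/n}$ is a smooth function of $r^2$.

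The thresholds are uniform for $g$ in a $C^\infty$ neighbourhood. Indeed, the implicit function theorem gives Nardulli's pseudo-balls of centre $p$ and volume $v$, smoothly in $(p,r,g)$. Their perimeter is $c_nv^{1-1/n}(1+r^2G(p,r))$, where $G$ is even in $r$ and $G(p,0)=-\mathrm{Scal}(p)/(2n(n+2))$. Nearly round domains of constant mean curvature are pseudo-balls at critical points of $G(\cdot,r)$, and there is only one critical point near $o$.

We will often need the crude inequality
$$P(F)\ge c|F|^{1-1/n}\quad\text{whenever }|F|\le v_*.\tag{1}$$
It can be checked by *cutting*. By the coarea formula, cutting $F$ along a suitable level set of a fixed Lipschitz function adds at most $C|F|$ to the total perimeter. So it suffices to know (1) for each of the two pieces.

**Lemma 1.** *Assume (1).*

(a) *Suppose $P(E)\le P(E\setminus F)+\Lambda|F|$ for all $F\subset E$. Then for $x$ in the support of $E$,*
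$$|E\cap B(x,s)|\ge\min\{(cs/4n)^n,\ (c/2\Lambda)^n,\ v_*\}.$$

(b) *If also $|E|\le v_*$ and $\Lambda\le C_0|E|^{-1/n}$, then $E$ is a finite union of pieces $E_i$ at positive mutual distance, with $\operatorname{diam}E_i\le C|E_i|^{1/n}$. Here $C=C(n,c,C_0)$.*

(c) *If $|E|$ is small in terms of $v_*$ and $\kappa$, and $P(E)<J_\kappa(|E|)$, then some $E'\subset E$ with $\operatorname{diam}E'\le C|E'|^{1/n}$ satisfies the same inequality.*

*Proof.* (a) The function $m(s)=|E\cap B(x,s)|$ satisfies $cm^{1-1/n}\le2m'+\Lambda m$ while $m\le v_*$. Integrate while $\Lambda m^{1/n}\le c/2$.

(b) Put $s=|E|^{1/n}$ and take a maximal $2s$-separated set in the support. By (a), each $s$-ball about one of its points contains a fixed fraction of $E$. So the number of points is bounded. Split $E$ according to the components of the union of the $3s$-balls.

(c) Minimize $P-J_\kappa(|\cdot|)$ among subsets of $E$. As $J_\kappa$ is concave near $0$, a minimizer of volume $v$ satisfies (b) with $\Lambda=J_\kappa(v)/v$. By subadditivity of $J_\kappa$, one of its pieces will do. ∎

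**Lemma 2.** *Let $\mathrm{Scal}_g<\kappa$ on a compact set $K$. There is $v_0>0$ such that $P(E)\ge J_\kappa(|E|)$ for all $E\subset K$ with $|E|\le v_0$, in every metric $g'$ sufficiently $C^2$-close to $g$.*

*Proof.* By Lemma 1(c) we may assume $\operatorname{diam}E\le C|E|^{1/n}$. Fix $x\in E$. Make each of $g,g'$ Euclidean to first order at $x$ by a quadratic change of coordinates. The two coordinate expressions differ by at most $\epsilon|y|^2$, with $\epsilon\to0$ as $g'\to g$. Transplanting $E$ therefore changes its isoperimetric ratio by a factor $1+O(\epsilon|E|^{2/n})$. Now apply (F1) with a constant slightly smaller than $\kappa$. ∎

## 3. Hiding topology

In this section $n\ge3$, except in Lemma 6.

### 3.1 Stirring

A *$\kappa$-box* is a region $[t_0,t_1]\times S$, where $S$ is compact and connected, possibly with boundary. Its metric is $dt^2+g_t$ and its volume measure is $f(t)^{n-1}dt\,d\mu$ for a fixed measure $\mu$ on $S$. With $H=(n-1)f'/f$, we require a constant $k$ such that
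$$f^2\,\mathrm{Scal}(g_t)<k<f^2\Big(\kappa+2H'+\tfrac n{n-1}H^2\Big).\tag{2}$$

A *stirring* of the box is a metric $dt^2+\phi_t^*g_t$. Here $\phi_t$ is a smooth family of $\mu$-preserving diffeomorphisms of $S$, equal to the identity near the boundary of the box. Stirring preserves the volume measure and the isometry type of each slice. A stirred box has $\mathrm{Scal}<\kappa$, because $\mathrm{Scal}=\mathrm{Scal}_{\rm slice}-2H'-H^2-|\mathrm{II}|^2$.

**Lemma 3.** *For each $\kappa$-box there is $v>0$ such that, in every stirring, $P(E)\ge J_\kappa(|E|)$ for all $E$ compactly inside the box with $|E|\le v$.*

*Proof.* We use Schwarz symmetrization. By approximation, assume that $E$ is smooth and $t$ is a Morse function on $\partial E$. Let $E_t$ be the slices of $E$ and $u(t)=\mu(E_t)$. The coarea formula and Minkowski's inequality give
$$P(E)\ge\int\sqrt{P(E_t)^2+(f^{n-1}u')^2}\,dt.\tag{3}$$

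Suppose $P(E)<J_\kappa(|E|)$. Then $\sup u\le CP(E)$ is small. Apply Lemma 2, in dimension $n-1$, to the compact family $f^{-2}g_t$. It shows that $E_t$ has at least the perimeter of a ball of the same volume in $f^2g_k$, where $g_k$ is the space form of scalar curvature $k$.

Taken concentric, these balls form a set $E^*$ in $dt^2+f^2g_k$ for which (3) is an equality. Thus $|E^*|=|E|$ and $P(E^*)\le P(E)$. This fixed model has $\mathrm{Scal}<\kappa$ by (2), contradicting Lemma 2. ∎

For functionals on sets, write $F_j\rightsquigarrow F$ if the following holds. Whenever $F_j(E_j)$ is bounded along a subsequence, a further subsequence converges in $L^1$ to a set $E$ with $F(E)\le\liminf F_j(E_j)$.

Diagonal sequences can be extracted. If $F_{j,i}\rightsquigarrow F_j$ as $i\to\infty$ and $F_j\rightsquigarrow F$, then $F_{j,i(j)}\rightsquigarrow F$ when $i(j)$ grows fast enough. Indeed, for large $i$, every $E$ with $F_{j,i}(E)\le j$ is within $1/j$ of a set $E'$ with $F_j(E')\le F_{j,i}(E)+1/j$.

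A *core* of a box is a sub-box in its interior.

**Lemma 4.** *Given finitely many disjoint $\kappa$-boxes in $(M,g)$, each with a core, there is a sequence of stirrings $g_j$ with the following properties.*

(a) *$P_{g_j}\rightsquigarrow F$, where $F(E)=P_g(E)$ if $1_E$ depends only on $t$ in each core, and $F(E)=\infty$ otherwise.*

(b) *Let $K$ be compact and $\kappa'<\kappa$. If $P_g(E)\ge J_{\kappa'}(|E|)$ for all $E\subset K$ with $|E|\le v_0$, then $P_{g_j}(E)\ge J_\kappa(|E|)$ for the same sets when $j$ is large.*

*Proof.* All stirrings will be supported in a fixed compact subset of the interiors of the boxes. We describe the construction in one box.

(a) In a coordinate ball of $S$ where $\mu$ is Lebesgue measure, consider the twist that rotates the first two coordinates by the angle $N\chi(|y|)$, with $\chi$ a bump function. It preserves $\mu$. In the pulled-back metric a covector $\xi$ has length at least $c|\xi-N\xi(\partial_\vartheta)\,d\chi|$, where $\partial_\vartheta$ is the rotation field.

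Choose $m$ such twists $\phi_1,\dots,\phi_m$ whose fields $|d\chi|\partial_\vartheta$ span the tangent spaces of the slices of the core. Then $m$ is independent of $N$, and for large $N$ we have $\sum_i|\xi|_{\phi_i^*g_t}\ge cN|\xi|$ on the core.

Put $\epsilon=N^{-1/3}$. Take a periodic loop of $\mu$-preserving diffeomorphisms and periodic cutoffs $0\le\chi_0,\dots,\chi_m\le1$ with disjoint supports. The loop equals the identity on $\operatorname{supp}\chi_0$ and $\phi_i$ on $\operatorname{supp}\chi_i$. The mean of $\chi_0$ is at least $1-\epsilon$, and the other means are at least $\epsilon/2m$.

Stir by running the loop a whole number of times, at speed $\lambda$, over a $t$-interval containing that of the core. For fixed $N$ these metrics are uniformly equivalent, so sets of bounded perimeter are precompact.

Let $\zeta$ be a cutoff in the box, equal to $1$ wherever we stir. Let $|Y|_g\le1$, and let $Y^\top$ be the part of $Y$ tangent to the slices. Let $W_i$ be tangent to the slices and supported in the core, with $|W_i|_{\phi_i^*g_t}\le1$. The field
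$$(1-\epsilon)\big(Y-\zeta(1-\chi_0(\lambda t))Y^\top\big)+\epsilon\sum_i\chi_i(\lambda t)W_i$$
has length at most $1$ in the stirred metric. Its divergence contains no derivative of the $\chi_i$. So as $\lambda\to\infty$ the divergence converges weak-$*$ to that of the averaged field. Taking the supremum over $Y$ and the $W_i$, the perimeters $\rightsquigarrow$ the functional
$$(1-\epsilon)^2P_g(E)+c\,\epsilon^2N\,|D^\top1_E|(\text{interior of the core}).$$
Let $N\to\infty$ and diagonalize.

(b) Cut in the unstirred collars of the boxes. By Lemma 3, (1) holds uniformly in $j$. A set of small $g_j$-diameter either lies inside one box or misses the stirred region. So Lemmas 1(c) and 3 prove the inequality for $|E|\le v_1$, with $v_1$ independent of $j$. For $v_1\le|E|\le v_0$ it follows from (a), since $J_{\kappa'}>J_\kappa$. ∎

### 3.2 Making a region impenetrable

Let $\Omega\subset M$ be open with smooth boundary, and let $\Omega_\eta$ be its $\eta$-neighbourhood. Call $E$ *admissible* if $1_E$ is constant on each component of $\Omega$.

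**Lemma 5.** *Let $\mathrm{Scal}_g<\kappa$ on $\bar\Omega$. There are smooth metrics $g_j$, equal to $g$ outside $\Omega$ and with the same volume measure, such that:*

(a) *$P_{g_j}\rightsquigarrow F$, where $F=P_g$ on admissible sets and $F=\infty$ otherwise;*

(b) *for some $\eta,v_0>0$ independent of $j$, $P_{g_j}(E)\ge J_\kappa(|E|)$ whenever $E\subset\Omega_\eta$ and $|E|\le v_0$.*

*Proof.* Each component of $\Omega$ contains a connected chart $O\subset\mathbb R^n$ of full measure, for example the complement of a cut locus for a complete metric. We treat all components at once. Fix a compact set $K\subset O$ and a large number $L$.

*Rods.* Since $n\ge3$, we can choose $2n$ pairwise disjoint families of lines
$$\ell_i^\pm=a_i^\pm+\mathbb Re_i+\mathbb Z^n .$$
From $\ell_i^+$ keep the segments where $x_i\in[0,3L]+4L\mathbb Z$. From $\ell_i^-$ keep those where $x_i\in[2L,5L]+4L\mathbb Z$. Scale by a small $\rho$, and call the segments meeting a fixed small neighbourhood of $K$ *rods*. Distinct rods are at distance at least $c\rho$.

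*A box around each rod.* Let $p$ be the midpoint of a rod. Choose a hypersurface through $p$, tangent to the rod, whose second fundamental form and gradient of mean curvature vanish at $p$. The graph of a cubic in normal coordinates will do. Let $t$ be the signed distance to it, and put $\sigma=\mathrm{Ric}_p(\nabla t,\nabla t)$. The Riccati equation gives
$$\operatorname{div}\nabla t=-\sigma t+O(|x-p|^2).$$
Integrating along one slice coordinate gives a smooth field $W=O(|x-p|^3)$, tangent to the slices, with $\operatorname{div}(\nabla t+W)=-\sigma t$.

Cut $W$ off at distance comparable to $\rho$ from the rod. Keep the metrics of the slices, and declare $\nabla t+W$ to be their unit normal. Doing this for all rods gives a metric $g^\rho$ with the same volume measure, and $g^\rho\to g$ in $C^2$ as $\rho\to0$.

The flow of the new normal defines a box around each rod, with $H=-\sigma t$. The slice through $p$ has scalar curvature $\mathrm{Scal}(p)-2\sigma$ at $p$, so (2) holds for small $\rho$. After rescaling by $1/\rho$ the flow coordinates are nearly affine. We can therefore take disjoint boxes whose cores contain the $c_K\rho$-neighbourhoods of the rods, with $c_K$ independent of $L$.

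Apply Lemma 4 to $g^\rho$, and call the limit functional $F_\rho$.

*The limit $\rho\to0$.* Suppose $F_\rho(E_\rho)$ is bounded and $E_\rho\to E$. Fix $i$.

Choose $\mathbb Z^n$-periodic functions $\chi_\pm$ of mean $1$, independent of $x_i$ and supported within $c_K/2$ of $\ell_i^\pm$. Write $\chi_+-\chi_-=\operatorname{div}Z$, with $Z$ periodic, independent of $x_i$ and orthogonal to $e_i$. Choose a $4L$-periodic partition of unity $\beta_\pm(x_i)$ subordinate to the two kinds of segments, with $|\beta_\pm'|\le C/L$.

For $\xi\in C_c^\infty(\operatorname{int}K)$ with $|\xi|\le1$, set
$$Y(x)=\xi(x)\,\big[(\chi_+\beta_++\chi_-\beta_-)e_i-\beta_+'Z\big](x/\rho).$$
The terms of order $1/\rho$ in its Euclidean divergence cancel, and $\operatorname{div}Y\to\partial_i\xi$ weak-$*$.

The $e_i$-component of $Y$ is supported in cores where $dt(e_i)=O(\rho)$ and $1_{E_\rho}$ depends only on $t$. The other components are $O(1/L)$. Hence
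$$\Big|\int_E\partial_i\xi\Big|\le \frac{C_K}L\liminf F_\rho(E_\rho).$$
Thus $F_\rho\rightsquigarrow\max\{P_g(E),\,c_K'L\,|D1_E|(\operatorname{int}K)\}$.

Let $K$ exhaust $O$, with $c'_KL\to\infty$, and diagonalize. This proves (a). For (b), apply Lemma 2 on $\bar\Omega_\eta$ with some $\kappa'<\kappa$. It gives one $v_0$ for all the metrics $g^\rho$ that are $C^2$-close to $g$. Then use Lemma 4(b). ∎

The next lemma turns such limits into exact inequalities. Assume that $J$ is continuous on $[0,V]$, positive and $C^1$ on $(0,V)$, and symmetric about $V/2$. Assume also that $J(0)=0$, that $J$ is concave near $0$, and that $J<J_\kappa$ for small $v>0$.

**Lemma 6** ($n\ge2$). *Let the metrics $g_j$ have volume $V$, agree outside $\Omega$, and give each component of $\Omega$ a fixed volume. Suppose:*

- (H0) *$P(E)\ge J(|E|)$ whenever $\partial E\cap\bar\Omega=\emptyset$.*
- (H1) *The conclusion of Lemma 5(b) holds.*
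- (H2) *If $P_{g_j}(E_j)\le J(|E_j|)$ and $|E_j|\to v\in(0,V)$ along a subsequence, then along a further subsequence each component of $\bar\Omega$ has a neighbourhood in which $E_j$ or its complement has volume tending to $0$.*

*Then for large $j$, $P_{g_j}(E)>J(|E|)$ whenever $\partial E$ meets $\bar\Omega$.*

*Proof.* Suppose not. By (H0), for infinitely many $j$ the functional $P_{g_j}-J(|\cdot|)$ has a global minimizer $E_j$, of value at most $0$, with a point $x_j\in\partial E_j\cap\bar\Omega$. We may assume $|E_j|\le V/2$. Cutting in $\Omega_\eta\setminus\Omega$ gives (1) uniformly in $j$.

If $|E_j|\to0$, split $E_j$ by Lemma 1(b). The pieces that meet $\bar\Omega$ have $P\ge J_\kappa>J$, and there is at least one. The others have $P\ge J$ by (H0). Subadditivity gives $P(E_j)>J(|E_j|)$, a contradiction.

If $|E_j|\to v>0$, Lemma 1(a) applies to $E_j$ and to its complement with a fixed $\Lambda$. So for each fixed $s$, both have volume bounded below in $B(x_j,s)$. This contradicts (H2). ∎

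Lemmas 5 and 6 together give the main tool.

**Proposition 7.** *Let $n\ge3$, let $\mathrm{Scal}_g<\kappa$ on $\bar\Omega$, and let $J$ be as above. Suppose every admissible set satisfies $P_g(E)\ge J(|E|)$, strictly if $\partial E$ meets $\bar\Omega$. Then $g$ can be changed inside $\Omega$, keeping its volume measure, so that the same statement holds for all sets.*

## 4. Proof of Theorem B

Define $\kappa_0$ by $J=J_{\kappa_0}(1+O(v^{4/n}))$.

### 4.1 Small volumes

**Lemma 8.** *For all small $v_1$ there is a closed Riemannian $n$-ball $D$ of volume $2v_1$, with $\mathrm{Scal}<\kappa_0$ on $\partial D$, in which $P(E)\ge J(|E|)$ for every nonempty $E\subset D$. Equality holds for exactly one set of each volume $v\le v_1$, which lies compactly in the interior, and for no other set.*

*Proof.* We consider germs of metrics at $o$ whose scalar curvature has a nondegenerate maximum $\kappa_0$ at $o$. By (F2), each extends to $S^n$ with $o$ as the unique maximum. By (F4), $I(v)/(c_nv^{1-1/n})$ is a smooth function of $r^2$ whose germ depends only on the germ of the metric. It agrees with the corresponding function for $J$ to order $r^2$.

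*Matching the Taylor series.* In Gray's expansion [G] of the volume of a geodesic ball, the relative coefficient of fourth order is a positive multiple of
$$5\,\mathrm{Scal}^2+8|\mathrm{Ric}|^2-3|\mathrm{Rm}|^2-18\Delta\mathrm{Scal}.$$
This coefficient enters the isoperimetric ratio of the ball with the factor $5/n$.

Add to the curvature tensor at $o$ a large multiple of a nonzero scalar-flat curvature tensor on $\mathbb R^3\subset\mathbb R^n$. Such a tensor has $|\mathrm{Rm}|^2=4|\mathrm{Ric}|^2$. Keep $\nabla\mathrm{Scal}=0$ and $\operatorname{Hess}\mathrm{Scal}=-\mathrm{Id}$ at $o$ by a conformal factor of higher order. The displayed expression then tends to $-\infty$. So some germ has a smaller $r^4$ coefficient than $J$.

Now multiply the metric by $(1+b|x|^{2k})^2$ with $k\ge2$. Test the minimizers of each metric in the other. This shows that the $r^{2k}$ coefficient increases by $2k(n-1)b/(n+2k)$, and that lower coefficients are unchanged. For $k=2$ we need $b>0$, which keeps the maximum nondegenerate. By induction and Borel's lemma, we obtain a metric $g$ on $S^n$ for which $J-I_g$ vanishes to infinite order at $0$.

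*Removing the flat error.* Regard the volume $v$ enclosed by the leaves in (F4) as a function near $o$. The unit normal $X$ of the leaves satisfies $\operatorname{div}X=I_g'(v)$.

There is a field $W$ with $W(v)=1$ and $\operatorname{div}W=0$. To find it, start with the velocity field of the leaves, whose flux through each leaf is $1$. Correct it tangentially by solving a weighted Laplace equation on each leaf. By (F4), each derivative of $W$ grows at most like a power of $1/r$.

Put
$$e(v)=\chi(v/v_1)\,(J-I_g+\beta)(v).$$
Here $\chi$ is a fixed cutoff equal to $1$ on $[0,2]$, and $\beta\ge0$ is a very small smooth function vanishing exactly on $[0,v_1]$.

Declare $X+e(v)W$ to be the unit normal of the leaves, and rescale the leaf metrics pointwise so as to keep the volume measure. The leaves now have constant mean curvature $(I_g+e)'$. Their area equals the flux of the normal, which is $I_g+e$.

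Since $e$ is flat at $0$, the new metric is smooth, and it tends to $g$ in $C^\infty$ as $v_1\to0$. By (F4), its small isoperimetric regions are exactly the sublevel sets of $v$. Take $D=\{v\le2v_1\}$. ∎

### 4.2 The pipe

The function $J$ is strictly concave near $0$ and locally Lipschitz, and $J(w)/w\to\infty$ as $w\to0$. We can therefore choose $v_1$ so small that
$$J(v+w)<J(v)+J(w)\quad\text{if } v>0,\ 0<w\le2v_1,\ v+w\le3V/4.\tag{4}$$
Choose $\kappa<\kappa_0$ with $\mathrm{Scal}<\kappa$ on $\partial D$. Put $a=v_1/2$ and $m_0=J(a)$. Choose $b>V/2$ with $b+2v_1<3V/4$ and $J(b)>J(V/2)-m_0/4$.

Let $A>0$ be smooth on a neighbourhood of $[a,b]$, with $A\ge J$ and equality exactly on $[v_1,V/2]$. The *pipe* is $[a,b]\times\Sigma$ with the metric
$$A(s)^{-2}ds^2+A(s)^{2/(n-1)}\gamma,\qquad \operatorname{vol}(\gamma)=1.$$
Thus $s$ measures volume, and the slices have area $A(s)$.

We need $(\Sigma,\gamma)$ to have very negative scalar curvature and a very large Cheeger constant $\mathfrak h$, in terms of $A$ and $\kappa$. There are closed hyperbolic surfaces of unbounded genus with Cheeger constants bounded below: glue identical pairs of pants along cubic expander graphs (cf. [B]). Take the product of a small flat $(n-3)$-torus with such a surface of very large genus, the surface being rescaled so that the total volume is $1$. The $L^1$ Poincaré inequality passes to products, so both requirements are met.

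This $\Sigma$ embeds in $\mathbb R^n$, so it embeds in $M$ as a separating hypersurface. Place the pipe in $M$, and place $D$ beyond the end $s=b$. The rest of $M$ is $\Omega=\Omega_1\sqcup\Omega_2$, with $\Omega_1$ adjacent to $s=a$.

Prolong the pipe slightly at both ends. The prolonged pipe is a $\kappa$-box, and we choose a core containing the pipe in its interior. By (F2), extend the metric to $M$ so that $\mathrm{Scal}<\kappa$ on $\bar\Omega$, $|\Omega_1|=a$ and $|M|=V$.

Now stir this box, using Lemmas 2 and 4. A nonempty union of slices of the pipe has perimeter at least $2m_0$. So we can arrange that
$$P(E)>J(|E|)\quad\text{for $E$ in the pipe with }0<|E|\le a/2.\tag{5}$$

**Claim.** *Every nonempty $E\subset\Omega_1\cup\text{pipe}$ with $1_E$ constant on $\Omega_1$ has $P(E)\ge J(|E|)$. Equality holds exactly for $\Omega_1\cup\{s<v\}$ with $v_1\le v\le V/2$.*

*Proof.* Let $u(s)\in[0,1]$ be the fraction of the slice that lies in $E$. Extend $u$ to $(0,a)$ by the value of $1_E$ on $\Omega_1$, and by $0$ beyond $b$. Then $u\in BV$ and $v:=|E|=\int u$. For functions $\alpha,\beta\ge0$ of $s$ with $\alpha^2+\beta^2\le1$,
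$$P(E)\ge\int_{[a,b]}\alpha A\,|du|+c\,\mathfrak h\int_a^b\beta\min(u,1-u)\,ds.\tag{6}$$
Here $c=\min A^{-1/(n-1)}$, and the inequality is unaffected by stirring. Fix $\epsilon>0$ with $\epsilon(m_0+\max A)<m_0/4$.

If $u\le1-\epsilon$ almost everywhere, then $E$ lies in the pipe and $P(E)\ge c\,\mathfrak h\,\epsilon v$. For large $\mathfrak h$ this exceeds $J(v)$ when $v\ge a/2$. Smaller $v$ are covered by (5).

Otherwise let $s_0=\operatorname{ess\,sup}\{u>1-\epsilon\}\in[a,b]$. There are two cases.

*Case 1: $u\ge\frac12$ on $(0,s_0)$.* Put $w=u-1_{\{s<s_0\}}$ and $Q=\int|s-s_0||w|\,ds$. Then $\min(u,1-u)\ge\epsilon|w|$ and $(v-s_0)^2\le2Q$. Use (6) with $\beta=|s-s_0|/2V$ and $\alpha=1-\beta^2$, and integrate by parts:
$$P(E)\ge A(s_0)+A'(s_0)(v-s_0)+\Big(\frac{c\,\mathfrak h\,\epsilon}{2V}-C\Big)Q\ \ge\ A(v)+Q$$
for large $\mathfrak h$. This gives the claim, including the equality statement.

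*Case 2: $u<\frac12$ on a subset of $(0,s_0)$ of positive measure.* Let $E'=E\cup\Omega_1\cup\{s<s_0\}$. Passing to $E'$ removes perimeter at least $m_0(\frac12-\epsilon)$ and adds at most $\epsilon\max A$. By Case 1,
$$P(E)>J(|E'|)+m_0/4\ge J(v).$$
The last step uses $v\le|E'|\le b$, the monotonicity of $J$, and the choice of $b$. ∎

An admissible set, or its complement, misses $\Omega_2$. It is then the disjoint union of a set as in the Claim and a subset of $D$, either of which may be empty. The Claim, Lemma 8 and (4) verify the hypothesis of Proposition 7. The resulting metric has $I\ge J$. The equality sets have every volume in $(0,V/2]$, so $I=J$. This proves Theorem B. ∎

## 5. Proof of Theorem A

Now $n\ge2$, $V=\mathsf V(\pi)$ and $J(\mathsf V(r))=\mathsf A(r)(1-\varepsilon\sin^2r)$. Let $g_0$ be the round metric on $S^n\subset\mathbb R^{n+1}$, and let $e_0,\dots,e_n$ be the standard basis. We write $x=\cos r$ throughout.

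### 5.1 Reduction to finite dimensions

For $c\in S^n$ and $|r|\le3\pi/4$, consider the graphs
$$y\mapsto\cos\rho(y)\,c+\sin\rho(y)\,y,\qquad\rho=r+u(y)\sin r,\tag{7}$$
over the unit sphere of $c^\perp$. Let $g$ be close to $g_0$. Among functions $u$ that are orthogonal to the linear functions and for which the graph encloses $g$-volume $\mathsf V(r)$, the area has a unique small critical point. We call it the *pseudo-sphere* at $(c,r)$.

This is the usual reduction [Y, N1]. After division by $\sin^{n-1}r$ and $\sin^nr$, area and volume extend smoothly to $r\le0$. At $g_0$ the linearized operator is $-\Delta_{S^{n-1}}-(n-1)$, acting on harmonics of degree at least $2$. So the implicit function theorem applies.

The construction is symmetric under $(r,y)\mapsto(-r,-y)$, and at $r=0$ it gives a round sphere of the constant metric $g(c)$. So the area of the pseudo-sphere has the form
$$\mathsf A(r)\big(1+\sin^2r\;G_g(c,r)\big),$$
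with $G_g$ smooth and even in $r$. Moreover $G_{g_0}=0$, and $2n(n+2)\,G_g(c,0)=n(n-1)-\mathrm{Scal}_g(c)$. Every nearly round hypersurface of constant mean curvature is a pseudo-sphere: its volume determines $r$, and moving $c$ removes the linear part of $u$.

Let $\mathcal Rh$ be the derivative of $G$ at $\varepsilon=0$ along the metrics $(1+\varepsilon\Delta h)^{2/n}g_0$. For a spherical harmonic $h$ of degree $k$,
$$\mathcal Rh(c,r)=\tfrac{n-1}n\,h(c)\,p_k''(x),\tag{8}$$
where $p_k$ is the Gegenbauer polynomial of $S^n$, normalized by $p_k(1)=1$.

To see this, note that the mean of $h$ over $\partial B(c,r)$ is $h(c)p_k(x)$. With $\lambda_k=k(k+n-1)$, the variation of area at fixed volume is
$$\int_{\partial B}\Big(\tfrac{n-1}n\Delta h-(n-1)\cot r\,\partial_rh\Big)=\tfrac{n-1}n\mathsf A(r)h(c)\,(nxp_k'-\lambda_kp_k).$$
The Gegenbauer equation says that the last factor equals $(1-x^2)p_k''$.

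### 5.2 The linear model

Let $O_\alpha$ be the rotation by $\alpha$ in the $(e_0,e_1)$-plane, and put $c_\alpha=O_\alpha e_0$. Fix $\eta=1/100$, let $b\ge0$ be small, and set
$$\chi(x)=2\arctan(x^2/\sqrt3),\qquad a=\alpha-\chi(x),\qquad q=(\cos a+\eta x)^2-(1-\eta b)^2 .$$
Among the points $(c_\alpha,r)$, the zero set of $q$ consists of the curve
$$\Gamma:\quad 1-\cos a=\eta(x+b)$$
and a disjoint set $\Gamma'$, which describes the complementary caps.

The curve $\Gamma$ is an analytic circle. We parametrize it by $\theta\in\mathbb R/2\pi\mathbb Z$, with $r=r_b\sin\theta$, where $\cos r_b=-b$, and with $a$ of the same sign as $\cos\theta$. As $\theta$ goes from $0$ to $\pi$, the cap $B(c_\alpha,r)$ grows from a point to radius $r_b\ge\pi/2$ and shrinks to another point.

We have $\chi(x)\le\arcsin x$ on $[0,1]$. Hence all these caps lie in the interior of $\mathsf C=\bar B(e_0,2\pi/3)$.

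**Lemma 9.** *There is a real polynomial $h_0$, of bounded degree and continuous in $b$, such that $1+\mathcal Rh_0\ge0$. This function vanishes exactly on $\Gamma\cup\Gamma'$, and its Hessian normal to $\Gamma$ is positive definite.*

*Proof.* Write $c'$ for the component of $c$ orthogonal to $e_0,e_1$. If $|m|\le k$ and $m\equiv k \pmod 2$, the $m$-th Fourier coefficient of $p_k(\cos\beta)$ is positive. So the harmonic $c\mapsto\int p_k(c\cdot c_\beta)e^{im\beta}d\beta$, which is even in $c'$, restricts to a nonzero multiple of $e^{im\alpha}$ on the circle $c'=0$.

The $p_k''$, $k\ge2$, are the orthogonal polynomials for the weight $(1-x^2)^{(n+2)/2}$. Let $p$ be a polynomial with the parity of $m$. By (8), $e^{im\alpha}p(x)$ is the restriction of some $\mathcal Rh$ to $c'=0$ in each of these cases:

- $|m|\le3$;
- $|m|=4$ and $p$ has mean zero for that weight.

For a polynomial $\omega$, the function $G_1=\omega(x^2)(3+x^4)^4q^2$ is a sum of terms $e^{im\alpha}p(x)$ with $|m|\le4$ and the right parity. Its coefficient of $e^{4i\alpha}$ is $\omega(x^2)(3+x^4)^4e^{-4i\chi(x)}/16$.

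The angle $4\chi$ ranges over $[0,4\pi/3]$, an interval longer than $\pi$. As $\omega$ runs over the polynomials that are positive on $[0,1]$, the weighted mean of this coefficient therefore runs over a dense convex cone in $\mathbb C$. Such a cone is all of $\mathbb C$. Choose $\omega>0$ so that the mean is $0$.

Then $G_1$ is the restriction of $\mathcal Rh_1$ for a real polynomial $h_1$, and $\mathcal Rh_1=G_1+O(|c'|^2)$. By (8) with $k=2$, the function $|c'|^2-\frac{n-1}{n+1}$ is also in the range of $\mathcal R$. Add a large multiple of it and rescale. The statement about the Hessian holds because $dq\ne0$ on $\Gamma$. ∎

Choose analytic tubular coordinates $(\theta,w)$, $w\in\mathbb R^n$, about $\Gamma=\{w=0\}$, in which $r\mapsto-r$ becomes $\theta\mapsto-\theta$. Suppose $G_g/\varepsilon$ is $C^2$-close to $\mathcal Rh_0$ near $\Gamma$. Then for each $\theta$ the function $w\mapsto1+G_g/\varepsilon$ has a unique critical point, which is a nondegenerate minimum.

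Let $\Phi_g(\theta)$ be the minimum value and $\Sigma_\theta$ the corresponding pseudo-sphere. The function $\Phi_g$ is even and depends only on $g|_{\mathsf C}$. For $b>0$ and small $\varepsilon$, the definitions give:

**(★)** *If $\Phi_g\equiv0$, the domains bounded by $\Sigma_\theta$, $0<\theta<\pi$, satisfy $P=J(|\cdot|)$, and their volumes cover $(0,V/2]$. Every other nearly round domain with constant mean curvature boundary and parameters $(c,r)$ near $\Gamma$ has $P>J(|\cdot|)$.*

Put $g_\varepsilon=(1+\varepsilon\Delta h_0)^{2/n}g_0$. Let $S_{\mathbb C}=\{z\in\mathbb C^{n+1}:z\cdot z=1\}$, and let $D_s=\{\theta\in\mathbb C/2\pi\mathbb Z:|\operatorname{Im}\theta|\le s\}$. The following is proved in Section 6.

**Proposition 10.** *Let $\mathcal N$ be a bounded neighbourhood of $\mathsf C$ in $S_{\mathbb C}$. There are a neighbourhood $\mathcal N'$ of the whole sphere $S^n$ in $S_{\mathbb C}$ and constants $\delta,\epsilon_0,C_0>0$ with the following property.*

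*Let $b,\varepsilon<\epsilon_0$. Let $\hat g$ be a metric near $\mathsf C$ that extends holomorphically to $\mathcal N$, with $\sup_{\mathcal N}|\hat g-g_\varepsilon|\le\epsilon_0\varepsilon$. Then $\Phi_{\hat g}$ extends holomorphically to $D_\delta$, continuously in $\hat g$. Moreover there is a function $h$, holomorphic on $\mathcal N'$ and real on $S^n$, such that*
$$\sup_{\mathcal N'}|h|\le C_0\sup_{D_\delta}|\Phi_{\hat g}|\qquad\text{and}\qquad\Phi_g\equiv0\ \text{ for }\ g=(1+\varepsilon\Delta_{\hat g}h)^{2/n}\hat g .$$

Corrections of this form preserve total volume.

### 5.3 From the sphere to $M$

We apply Proposition 10 twice. The two neighbourhoods $\mathcal N$ will not depend on $b$ or $\varepsilon$. So we may fix $b>0$ small enough for both, and then take $\varepsilon$ small.

**Step 1: the sphere.** Apply the proposition to $\hat g=g_\varepsilon$, for which $\Phi=O(\varepsilon)$. We obtain an analytic metric $g_1$ on $S^n$ of volume $V$ with $\Phi_{g_1}\equiv0$. It satisfies $g_1=g_\varepsilon+O(\varepsilon^2)$ on a fixed complex neighbourhood of $S^n$.

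By (★), $I_{g_1}\le J$. By (F3), for small $\varepsilon$ every isoperimetric region of volume at most $V/2$ is bounded by a pseudo-sphere, at which $1+G_{g_1}/\varepsilon\le0$. By Lemma 9, the region or its complement has parameters near $\Gamma$. So (★) gives $I_{g_1}=J$, and the isoperimetric boundaries are exactly the $\Sigma_\theta$.

Setting $r=0$ shows that $\mathrm{Scal}_{g_1}$ has exactly two maximum points, at $\theta=0,\pi$, and that both are nondegenerate. Let $B=B(-e_0,\pi/6)$, whose closure misses $\mathsf C$. Choose $\kappa<\max\mathrm{Scal}_{g_1}$ with $\mathrm{Scal}_{g_1}<\kappa$ on $\bar B$. Then $J<J_\kappa$ for small volumes.

**Step 2: a smooth metric on $M$.** Give $M$ its analytic structure. Take a smooth map $M\to S^n$ that collapses the complement of a ball to $-e_0$ and is a diffeomorphism from that ball onto $S^n\setminus\{-e_0\}$. Approximate it by an analytic map $\Pi$. Then $\Pi$ restricts to an analytic diffeomorphism from a closed ball $U\subset M$ onto $S^n\setminus B$. Identify these two sets and put $\Omega=M\setminus U$.

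We extend $g_1|_U$ to a smooth metric $g_2$ on $M$, of volume $V$, with profile $J$ and the same isoperimetric boundaries.

If $n\ge3$, use (F2) to extend over $\Omega$ with $\mathrm{Scal}<\kappa$ and $|\Omega|=|B|$. Admissible sets correspond to subsets of $(S^n,g_1)$ with the same volume and perimeter. So Proposition 7 gives $g_2$.

If $n=2$, we verify the hypotheses of Lemma 6 directly. The surface $M$ is obtained from $S^2$ by adding handles or crosscaps. In $B$ choose one point for each crosscap, and two points of equal Gauss curvature for each handle. Make the curvature constant on the discs of radius $\rho$ about these points, by a change that is $C^2$-small as $\rho\to0$.

In each disc cut a centred geodesic slit of length $\ell\ll\rho$. For a handle, glue the two slit discs crosswise. For a crosscap, identify the two sides of the slit by the half-turn about its midpoint. Each resulting piece $Z$ has constant curvature $k$, with $0<2k<\kappa$, except at cone points of angle $4\pi$.

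Domains in $Z$ satisfy the isoperimetric inequality of the sphere of curvature $k$. To see this, let $\mathfrak a(L)$ be the area of a small disc of perimeter $L$ in that sphere. This function is superadditive. By the isoperimetric inequality for the superlevel sets of its winding number, any short closed curve of length $L$ encloses signed area at most $\mathfrak a(L)$.

A handle piece is a branched double cover of a disc. So by Stokes' theorem a domain with boundary lengths $L_i$ has area at most $\sum\mathfrak a(L_i)\le\mathfrak a(\sum L_i)$. For a crosscap piece, the orientation cover is such a branched cover, and each boundary curve of a domain lifts to two closed curves. The same bound follows.

Near a cone point the metric is $|w|^2e^{2u}|dw|^2$ with $u$ smooth. Replace $\log|w|$ by a smooth subharmonic function that is at least $\log|w|$ and equals it for $|w|\ge\delta_1$. The curvature is then at most $k$. Restore the total area by a small change elsewhere in $B$.

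For small $\delta_1$, domains in the smoothed piece satisfy $P\ge J_\kappa$. For perimeters much smaller than $\ell$, the boundary curves bound small discs, and Bol's inequality $L^2\ge4\pi A-kA^2$ [Bol] applies. For the other domains we use the previous bound and $2k<\kappa$.

Let $\rho\to0$, with $\ell$ and then $\delta_1$ tending to $0$ fast enough. Cutting and Lemma 1(c) give the inequality in (H1) for areas below a threshold depending only on $\rho$. Above that threshold, delete small neighbourhoods of the slits and apply Lemma 2, with some $\kappa'<\kappa$, to the unslit metric. This proves (H1).

The sets in (H2) subconverge to isoperimetric regions of $(S^2,g_1)$, whose boundaries miss $\bar B$. This proves (H2). Hypothesis (H0) holds by Step 1. So Lemma 6 gives $g_2$.

**Step 3: an analytic metric on $M$.** There are analytic metrics $\hat g_j$ on $M$ that converge to $g_2$ in $C^\infty(M)$ and uniformly on a complex neighbourhood $\mathcal N$ of $\mathsf C$. This is Whitney's approximation [W]. Embed $M$ analytically in a Euclidean space, extend $g_2$ by the nearest-point retraction and a cutoff, and convolve with Gaussians. Shifting the contour of integration near $\mathsf C$ gives the complex convergence.

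The set $\mathcal N$ depends only on $M$, $\Pi$ and the fixed neighbourhood on which $g_1$ is holomorphic. Scale $\hat g_j$ to have volume $V$.

Apply Proposition 10 with this $\mathcal N$. On $D_\delta$ we have $\Phi_{\hat g_j}\to\Phi_{g_1}=0$, so the corrections $h^{(j)}$ tend to $0$ on $\mathcal N'$. The metrics
$$g^{(j)}=\big(1+\varepsilon\Delta_{\hat g_j}(h^{(j)}\circ\Pi)\big)^{2/n}\hat g_j$$
are real analytic on all of $M$. They have volume $V$, satisfy $\Phi\equiv0$, and converge smoothly to $g_2$.

Let $j$ be large. By (F3), every isoperimetric region of $g^{(j)}$, or its complement, is nearly round with parameters near $\Gamma$. This includes the small regions, which concentrate at the two maxima of the scalar curvature. By (★), the profile is $J$ and the isoperimetric boundaries are the $\Sigma_\theta$. The statement on scalar curvature follows as in Step 1. This proves Theorem A. ∎

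## 6. Proof of Proposition 10

The linearization of $\Phi$ integrates over the spheres $\Sigma_\theta$. We construct a right inverse whose values are analytic on the whole sphere, and which loses arbitrarily little of the width of the strip.

### 6.1 Peak functions

Take $b=0$. For $y$ in the unit sphere of $e_0^\perp$, put
$$\iota(\theta,y)=O_{\alpha}(\cos r\,e_0+\sin r\,y),\qquad\nu(\theta,y)=O_{\alpha}(-\sin r\,e_0+\cos r\,y),$$
where $\alpha=\alpha(\theta)$ and $r=\frac\pi2\sin\theta$. These are the model spheres and their unit normals. Note that $\iota(-\theta,-y)=\iota(\theta,y)$.

**Lemma 11.** *For each real $\theta_0$ there is $y_0$ such that, with $\nu=\nu(\theta_0,y_0)$, the number $N=\nu\cdot\partial_\theta\iota(\theta_0,y_0)$ is nonzero and*
$$|\nu\cdot\partial_\theta\iota(\theta,y)|<|N|$$
*for all real $(\theta,y)\ne\pm(\theta_0,y_0)$ with $\iota(\theta,y)=\iota(\theta_0,y_0)$. One can take $y_0$ constant on small intervals about $\pm\pi/2$, and $y_0=e_2$ elsewhere.*

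*Proof.* Let $\theta_0\neq\pm\pi/2$, $y_0=e_2$ and $\bar r=r(\theta_0)$. A tangent vector $w$ at $\iota(\theta_0,e_2)$ satisfies $\nu\cdot w=w_2/\cos\bar r$. If $\iota(\theta,y)$ is the same point, then $y_2\sin r=\sin\bar r$, so $|r|\ge|\bar r|$. Also
$$|(\partial_\theta\iota)_2|=\sqrt{\pi^2/4-r^2}\,\cos r\,|y_2|.$$
This is largest only when $|r|=|\bar r|$ and $y=\pm e_2$. In that case the angles $\alpha$ agree too, so $(\theta,y)=\pm(\theta_0,e_2)$.

Now let $\theta_0=\pi/2$ and $y_0=me_1+\sqrt{1-m^2}\,e_2$, with $m>0$ small. The point is $y_0$ itself, and $\nu=-e_0$. Write $\theta=\pi/2-\vartheta$ and $\beta=\sqrt{\eta\pi/2}$. Then
$$x=\tfrac\pi4\vartheta^2\big(1-\tfrac{\vartheta^2}{12}+O(\vartheta^4)\big),\qquad\alpha=\beta\vartheta\big(1+\tfrac{\beta^2-1}{24}\vartheta^2+O(\vartheta^3)\big).$$
The sphere with parameter $\theta$ contains $y_0$ exactly when $x=m\sin\alpha$. Up to $\theta\mapsto-\theta$, the solutions are $\vartheta=0$ and one small $\vartheta\ne0$. At a solution,
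$$e_0\cdot\partial_\vartheta\iota=\frac{x_\vartheta\cos\alpha}{1-x^2}-m\,\alpha_\vartheta .$$
At $\vartheta=0$ this equals $-m\beta$. At the other solution, substitute $x_\vartheta=(x_\vartheta/x)\,m\sin\alpha$ to get
$$m\beta\big(1-\tfrac{1+11\beta^2}8\vartheta^2+O(\vartheta^3)\big),$$
which is smaller in absolute value.

Since $\iota$ is a local diffeomorphism at $(\pi/2,y_0)$, the same $y_0$ works for nearby $\theta_0$. Near $-\pi/2$ use $-y_0$. ∎

**Lemma 12.** *Fix a small $\delta>0$. Let $\tilde\iota:D_\delta\times S^{n-1}\to S_{\mathbb C}$ be sufficiently $C^3$-close to $\iota$. For $s\in[\delta/2,\delta]$ and $\zeta=\theta_0+is$ there is a quadratic polynomial $\psi_\zeta$, with bounded coefficients and piecewise continuous in $\theta_0$, such that:*

1. *$\operatorname{Re}\psi_\zeta\ge c$ on $S^n$;*
2. *$\psi_\zeta\circ\tilde\iota=i(\theta-\zeta)+O(|\theta-\zeta|^2+|y-y_0|^2)$;*
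3. *$\operatorname{Re}\psi_\zeta\circ\tilde\iota\ge c\,(s-\operatorname{Im}\theta+|\theta-\zeta|^2+|y-y_0|^2)$ for $0\le\operatorname{Im}\theta\le s$.*

*The constants depend only on $\delta$.*

*Proof.* First let $\tilde\iota=\iota$. In this part $c$ and $C$ are independent of $s$. Evaluate $\nu$ and $N$ at $(\zeta,y_0)$, put $p=\iota(\zeta,y_0)$, and set
$$\psi_\zeta(z)=i\,\nu\cdot(z-p)/N+(z-p)\cdot(z-p).$$
Let $\theta=t+i\tau$ with $|\tau|\le s$. Put $z=\iota(\theta,y)$ and $d=|\iota(t,y)-\iota(\theta_0,y_0)|$. Expanding in $(s,\tau)$ gives
$$\operatorname{Re}\psi_\zeta(z)\ge s-\tau\,\frac{\nu(\theta_0,y_0)\cdot\partial_\theta\iota(t,y)}{N(\theta_0)}+d^2-C(sd+s^2).$$

Suppose $(t,y)$ lies outside a fixed small neighbourhood of $\pm(\theta_0,y_0)$. By Lemma 11 and compactness, the fraction has modulus at most $1-c$ when $d$ is small. So $\operatorname{Re}\psi_\zeta\ge cs$ there. The same expansion with $\tau=0$ applies to every $z\in S^n$, and proves property 1.

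Near $(\theta_0,y_0)$ we have exactly
$$\nu\cdot(z-p)/N=(\theta-\zeta)\,\mathsf B-\mu(\zeta)|y-y_0|^2,\qquad\mu=\frac{\sin r\cos r}{2N}.$$
Here $\mathsf B(\zeta,\theta,y)$ is analytic, real for real arguments, and equal to $1$ at $(\theta,y)=(\zeta,y_0)$. With $e=|t-\theta_0|+|y-y_0|$, we have
$$|\operatorname{Im}\mathsf B|\le C(s-\tau+se),\qquad\operatorname{Re}\,(z-p)\cdot(z-p)\ge\tfrac12d^2-C(s-\tau)^2-Cs^2e^2 .$$
Also $d\ge c(|t-\theta_0|+|r(\theta_0)||y-y_0|)$, because $N\ne0$. Combining these estimates,
$$\operatorname{Re}\psi_\zeta(z)\ge\tfrac12(s-\tau)+c|t-\theta_0|^2+\big(c\,r(\theta_0)^2+\operatorname{Im}\mu(\zeta)-Cs^2\big)|y-y_0|^2 .$$

At $\theta_0=0,\pi$ we have $\mu'=\frac12$, so $\operatorname{Im}\mu\ge s/3$ near these points. Elsewhere $|r(\theta_0)|$ is bounded below and $\operatorname{Im}\mu=O(s)$. So the last bracket is at least $s/4$. The neighbourhood of $-(\theta_0,y_0)$ is covered by the symmetry of $\iota$. This proves properties 2 and 3 for $\iota$.

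The $n$ vectors $\partial_\theta\iota,\partial_{y_i}\iota$ at $(\zeta,y_0)$ are linearly independent over $\mathbb C$. So for general $\tilde\iota$ we can add a small affine function to $\psi_\zeta$ so that the composition has the same value and the same derivatives in $\operatorname{Re}\theta$ and $y$ at $(\zeta,y_0)$ as before. We use the lemma only for maps $\tilde\iota$ that are holomorphic in $\theta$ on $D_s$, and we include this in its hypotheses. The full 1-jets then agree. The composition changes by $o(1)(|\theta-\zeta|^2+|y-y_0|^2)$, which preserves all three properties. ∎

Fix $\mathcal N'$ so that $\operatorname{Re}\psi_\zeta\ge c/2$ on a neighbourhood of its closure. Let $\mathcal A_s$ be the space of even continuous functions on $D_s$ that are holomorphic inside, with the sup norm.

**Lemma 13.** *For $b=0$ and small $\delta$, every $\cos k\theta$ is a limit in $\mathcal A_\delta$ of functions $\mathcal Rp|_\Gamma$, with $p$ a complex polynomial.*

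*Proof.* The functions $e^{\pm i\chi(x)}$ are power series in $x^2$ with radius of convergence $\sqrt3$. By the proof of Lemma 9, the closure of the range therefore contains
$$\mathbb C[x^2]\cdot\{1,\ x\cos a,\ x\sin a,\ \sin2a\}.$$
On $\Gamma$ we have $\cos a=1-\eta x$. Hence $x=x\cos a+\eta x^2$ and $\sin a=\frac12\sin2a+\eta x\sin a$. So the closure contains $\mathbb C[x]\cdot\{1,\sin a\}$, and with it all polynomials in $\sin a$.

Now $\sin a$ is an analytic function of $\cos\theta\in[-1,1]$ with positive derivative. Runge's theorem finishes the proof. ∎

### 6.2 The nonlinear map

Fix $\delta$ so small that Lemmas 12 and 13 hold and the complexified model caps, for $\theta\in D_\delta$, lie compactly in $\mathcal N$. Shrink $\mathcal N$ slightly. For a large fixed $k_0$, let $\mathcal B$ be the Banach space of $C^{k_0}$ functions on $\mathcal N\cup\mathcal N'$ that are holomorphic on $\mathcal N'$.

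For $g=(1+\varepsilon\Delta_{\hat g}h)^{2/n}\hat g$, the volume enclosed by a graph is its $\hat g$-volume plus $\varepsilon$ times the flux of $\nabla h$. So the equations defining $G_g$, $\Sigma_\theta$ and $\Phi_g$ involve $h$ only through its derivatives along the hypersurface.

We use the same equations for complex $\theta$, $w$ and $u\in C^{3,1/2}(S^{n-1};\mathbb C)$, and for $h\in\mathcal B$. Derivatives in complex variables are read as $\partial$-derivatives. Divisions by powers of $\sin r$ are harmless: near $r=0$ the hypersurface lies in $\mathcal N'$, where everything is holomorphic.

The implicit function theorem then gives parametrizations $\iota_h:D_\delta\times S^{n-1}\to S_{\mathbb C}$ and even functions $\Phi(h)\in C(D_\delta)$. Since $G$ depends on $(\hat g,\varepsilon h)$ and vanishes at $(g_0,0)$, the following statements are uniform in $\varepsilon$.

- The maps $h\mapsto\iota_h\in C^3$ and $h\mapsto\Phi(h)$ are $C^2$, with bounded derivatives, on a small ball of $\mathcal B$.
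- The quantities $\|\iota_h-\iota\|_{C^3}$ and $\|\Phi(h)\|$ tend to $0$ with $\epsilon_0+\|h\|$. So does $\|D\Phi(h)p-\mathcal Rp|_\Gamma\|$ for each fixed polynomial $p$, where $\Gamma$ is the curve for $b=0$.
- If $h$ is holomorphic near $\iota_h(D_s\times S^{n-1})$, then $\iota_h$ and $\Phi(h)$ are holomorphic in $\theta\in D_s$. This follows from local uniqueness and the holomorphic implicit function theorem.

In the last situation we say that $h$ is *$s$-holomorphic*. Then $\Phi(h)(\theta)$ is a critical value, so the motion of the hypersurface does not contribute to its derivative. For $k$ holomorphic on $\mathcal N'$ and near the hypersurface,
$$Tk(\theta):=D\Phi(h)k\,(\theta)=\int_{S^{n-1}}\big(\mathsf a\,\Delta_{\hat g}k+\mathsf b\cdot\partial k\big)\big(\iota_h(\theta,y)\big)\,dy .\tag{9}$$
Away from $\theta=0,\pi$, the coefficients $\mathsf a(\theta,y)$ and $\mathsf b(\theta,y)$ are bounded in $C^1$. There $|\mathsf a|$ is bounded below, because $\mathsf a$ is $\frac{n-1}n$ times the area element divided by $(1+\varepsilon\Delta_{\hat g}h)\mathsf A(r)\sin^2r$. The singularities of $Tk$ at $\theta=0,\pi$ are removable.

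**Lemma 14.** *Let $\epsilon_0$ and $\|h\|$ be small, let $s\in[\delta/2,\delta]$, and let $h$ be $s$-holomorphic. For $\lambda\in\mathcal A_s$ and $0<\sigma\le\delta/4$ there is $k\in\mathcal B$ with*
$$\|k\|_{\mathcal B}\le C\sigma^{-m}\|\lambda\|,\qquad Tk=\lambda\ \text{ on }D_{s-\sigma}.$$
*Moreover $k$ is holomorphic within distance $c\sigma$ of $\iota_h(D_{s-\sigma}\times S^{n-1})$. The constants $c,C,m$ are uniform.*

*Proof.* Apply Lemma 12 to $\iota_h$. Let $F$ be holomorphic on the right half-plane, with $F''(w)=w^{-(n+1)/2}$. We compute $T(F\circ\psi_\zeta)(\theta)$ for $\theta\in D_s$ near $\zeta$.

Use coordinates $y\in\mathbb R^{n-1}$ centred at $y_0$, and put $\mathsf d=|\theta-\zeta|+|y|^2$. By Lemma 12,
$$|\psi_\zeta\circ\iota_h|\ge c\,\mathsf d,\qquad\psi_\zeta\circ\iota_h=i(\theta-\zeta)+Q(y)+O(\mathsf d^{3/2}),$$
where $Q$ is a quadratic form with $\operatorname{Re}Q\ge c|y|^2$. At the peak, $\hat g(d\psi_\zeta,d\psi_\zeta)$ is close to $-1/N^2\ne0$. So the integrand in (9) is
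$$\gamma\,\big(i(\theta-\zeta)+Q(y)\big)^{-(n+1)/2}+O(\mathsf d^{-n/2}),$$
with $|\gamma|$ bounded above and below. By scaling and analytic continuation,
$$\int_{\mathbb R^{n-1}}(w+Q(y))^{-(n+1)/2}dy=\frac{\mathrm{const}}{w\sqrt{\det Q}},$$
with a nonzero constant. The error term integrates to $O(|\theta-\zeta|^{-1/2})$.

Cauchy's formula for $\lambda\in\mathcal A_s$ reads $\lambda(\theta)=\int_0^{2\pi}\lambda(\zeta)\,\mathcal C(\zeta,\theta)\,d\theta_0$, where
$$\mathcal C(\zeta,\theta)=\frac i{4\pi}\Big(\cot\frac{\zeta-\theta}2+\cot\frac{\zeta+\theta}2\Big).$$
So a bounded multiple $k_\zeta$ of $F\circ\psi_\zeta$ satisfies
$$Tk_\zeta=\mathcal C(\zeta,\cdot)+K(\zeta,\cdot),\qquad|K(\zeta,\theta)|\le C\operatorname{dist}(\theta,\pm\zeta)^{-1/2}.$$
The kernel $K$ is even and holomorphic in $\theta$. It is uniformly Lipschitz in $\theta$ at any fixed distance from $\pm\zeta$.

Put $S\lambda=\int\lambda(\zeta)k_\zeta\,d\theta_0$. Then $TS\lambda=\lambda+K\lambda$. The functions $K\lambda$ with $\|\lambda\|\le1$ are bounded and equicontinuous on $D_s$, uniformly in all parameters.

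By Fejér's theorem, each such $K\lambda$ is within $\frac14$ of a cosine polynomial of fixed degree with bounded coefficients. By Lemma 13, for $\epsilon_0$ and $\|h\|$ small, there is then a polynomial $p$ with $\|Tp-K\lambda\|\le\frac12$. It can be taken in a fixed bounded subset of a finite-dimensional space. Thus $S\lambda-p$ solves $Tk=\lambda$ with error at most $\frac12$.

Iterating and summing the geometric series gives an exact solution $S\lambda'-p'$ in the interior of $D_s$, with $\|\lambda'\|+\|p'\|\le C\|\lambda\|$.

By Lemma 12, $\operatorname{Re}\psi_\zeta\ge c\sigma$ within distance $c\sigma$ of $\iota_h(D_{s-\sigma}\times S^{n-1})\cup\mathcal N'$. On that set the solution is holomorphic and bounded by $\|\lambda\|$ times a power of $1/\sigma$. Multiply it by a cutoff at scale $\sigma$. ∎

### 6.3 Newton's method

Put $s_0=\delta$, $\sigma_j=2^{-j-2}\delta$ and $s_{j+1}=s_j-\sigma_j$. Start with $f_0=0$, which is $\delta$-holomorphic.

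Suppose $f_j$ is $s_j$-holomorphic, and let $\mathsf e_j=\sup_{D_{s_j}}|\Phi(f_j)|$. Apply Lemma 14 with $h=f_j$, $\lambda=-\Phi(f_j)$ and $\sigma=\sigma_j$. Call the result $k_j$, and put $f_{j+1}=f_j+k_j$. The construction commutes with complex conjugation. So we may replace $k_j(z)$ by $\frac12(k_j(z)+\overline{k_j(\bar z)})$, which is real on $S^n$.

Taylor's formula gives
$$\|k_j\|_{\mathcal B}\le C\sigma_j^{-m}\mathsf e_j,\qquad\mathsf e_{j+1}\le C\sigma_j^{-2m}\mathsf e_j^2 .$$
For small $\epsilon_0$ the initial error $\mathsf e_0$ is small, and induction gives $\mathsf e_j\le2^{-(2m+2)j}\mathsf e_0$.

Consequently $\sum_{l\ge i}\|k_l\|_{\mathcal B}\le C\sigma_i\mathsf e_0$. So from step $i$ onwards the hypersurfaces move by less than $c\sigma_i/2$ in total, and they stay in the region where $k_i$ is holomorphic. Hence $f_{j+1}$ is $s_{j+1}$-holomorphic, and the induction continues.

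The limit $h=\sum k_j$ satisfies $\|h\|_{\mathcal B}\le C_0\mathsf e_0$. It is holomorphic on $\mathcal N'$ and real on $S^n$, and $\Phi(h)=0$ on $D_{\delta/2}$. This proves Proposition 10. ∎
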